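\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\1{\mathbf{1}}
\def\M{\mathcal{M}}\def\eps{\varepsilon}
\def\pen{\mathrm{pen}}\def\tr{\operatorname{tr}}
\def\findemo{\hfill$\Box$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact price of dependence in the estimation of the stationary density of a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We estimate the stationary density of a Markov chain $(X_i)$ on a cube $I$. Projection estimators selected with a penalty $KD_m/n$ are known to be adaptive when $K$ exceeds some constant of the chain. We show that, for the usual bases, the smallest such constant is the mean number of ties, $\kappa=\sum_{k\in\mathbb Z}\P(X_0=X_k\in I)$. Counting the ties in the sample then gives an oracle inequality with leading constant $1+\eps$ and remainder $O(1/n)$. A second estimator does as well under the mixing condition $\sum_{j\ge k}\beta_j=o(1/\ln k)$, in which $o$ cannot be replaced by $O$. Finally we compute the exact minimax risk over Sobolev balls, for uniformly ergodic chains and locally at chains of Metropolis--Hastings type. It is Pinsker's risk with $n/\kappa$ in place of $n$, and it is attained adaptively.
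\end{abstract}

\section{Introduction}

Under suitable mixing conditions, a marginal density can be estimated at the same rate as with independent data. This was shown for $\beta$-mixing sequences by Viennet \cite{V}, and with adaptation to the smoothness by Tribouley and Viennet \cite{TV} and Comte and Merlev\`ede \cite{CM}. For a geometrically ergodic Markov chain with bounded stationary density $f$, Lacour \cite[Theorem 3]{L} (see also the erratum \cite{Le}) selects among projection estimators on spaces $S_m$ of dimension $D_m\le\sqrt n$ with the penalty $KD_m/n$. Her result is
\begin{equation}\label{lac}
\E\|\tilde f-f\|^2\le 3\inf_m\{d^2(f,S_m)+KD_m/n\}+C/n\qquad\text{for }K>K_0 .
\end{equation}
The constant $K_0$ comes from the Nummelin splitting of the chain and cannot be computed.

Lerasle \cite{Le1} obtains an inequality in probability when $\beta_k=O(k^{-\theta})$ with $\theta>3$, for $K$ larger than a multiple of $\sum\beta_k$. In \cite{Le2} he replaces the dimension by a block-resampling penalty and gets a leading constant tending to one. For $\beta$-mixing data this holds in probability, for $\theta>3$, when $\sum k\beta_k$ is small and the oracle risk is at least of order $(\ln n)^8/n$. He points out that no deterministic shape of the ideal penalty is known. Asin and Johannes \cite{AJ} give a data-driven procedure under an additional condition on the laws of pairs. Less is known about constants. The exact minimax risk for independent data goes back to Efroimovich and Pinsker \cite{P,EP}, with adaptive versions in \cite{R,E}. Butucea and Neumann \cite{BN} show that it is unchanged for discretely observed diffusions. On the other hand, Sk\"old and Roberts \cite{SR} found that the rejections of a Metropolis--Hastings sampler inflate the variance of kernel estimators; see also \cite{KMJ}.

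Our purpose is to determine exactly what dependence costs. The answer is the mean number of ties $\kappa$, and we prove three results.
\begin{itemize}
\item The penalized estimator of \cite{L} satisfies an oracle inequality when $K>\kappa$ and overfits completely when $K<\kappa$. Twice the empirical number of ties gives the leading constant $1+\eps$ (Theorem \ref{th1}). In particular, if the chain has a transition density, the penalty used for independent data is the right one.
\item The same bound is reached under a mixing condition which is within a logarithm of summability, and this logarithm is needed (Theorem \ref{th2} and Proposition \ref{neg}).
\item The factor $\kappa$ is not a defect of projection estimators: it appears in the exact minimax risk (Theorem \ref{th3}).
\end{itemize}

We do not split the chain, and we use no result of \cite{L}. Our tools are the covariance inequality of \cite{V}, Berbee's coupling \cite{B} and the van Trees inequality \cite{GL}. The notion of minimal penalty is due to Birg\'e and Massart \cite{BM}. Our second estimator combines blockwise shrinkage \cite{CT,R} with medians of subsample estimates, which were used for density estimation in \cite{LO}.

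Section 2 sets out the assumptions, with examples. Section 3 contains the results on the stationary density, and Section 4 their application to the density of $(X_i,X_{i+1})$. All proofs are in Section 5.

\section{The framework}

\subsection{Assumptions on the Markov chain}

We observe $X_1,\dots,X_n$, where $(X_i)_{i\in\mathbb Z}$ is a Markov chain with kernel $P$ on a Euclidean space. Let $I$ be the half-open unit cube of this space, so that $I=[0,1)$ in dimension one. The norm of $L^2(I)$ is written $\|\cdot\|$, and functions on $I$ are extended by zero.
\begin{enumerate}
\item[A1.] The chain is stationary, with marginal law $\mu$.
\item[A2.] The restriction of $\mu$ to $I$ has a density $f\in L^2(I)$, and $f\neq0$.
\item[A3.] $\sum_k\beta_k<\infty$, where $\beta_0=1$ and $\beta_k=\int\sup_A|P^k(x,A)-\mu(A)|\,\mu(dx)$ for $k\ge1$.
\end{enumerate}
The sequence $\beta_k$ is nonincreasing. By the Markov property, $\beta_k$ is the total variation distance between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge k}$ and the product of their laws. It decreases geometrically for an aperiodic geometrically ergodic chain \cite{NT}, so the chains of \cite{L} satisfy all the mixing conditions used below. We put
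$$T(x)=\sum_{k\ge x}\beta_k,\qquad p_k=\P(X_0=X_k\in I),\qquad \kappa=p_0+2\sum_{k\ge1}p_k .$$
The diagonal of $I\times I$ is null for $\mu\otimes\mu$. Hence $p_k\le\beta_k$ and $0<\kappa<\infty$.

\subsection{Examples of chains}

If $P$ has a density, there are no ties and $\kappa=\mu(I)\le1$. This covers the diffusions and the autoregressive and ARCH models of \cite{L}. A Metropolis--Hastings chain has a kernel of the form
\begin{equation}\label{mh}
P(x,dy)=r(x)\delta_x(dy)+\pi(x,y)\,dy .
\end{equation}
After its first jump such a chain has an absolutely continuous law given $X_0$. Thus $p_k=\int_Ifr^k$ and $\kappa=\int_I f\,(1+r)/(1-r)$.

\subsection{Assumptions on the models}

\begin{enumerate}
\item[M1.] $(S_m)$ is an infinite, strictly increasing sequence of spaces of bounded functions on $I$, of finite dimensions $D_m\ge1$.
\item[M2.] $\sup_x|t(x)|\le r_0\sqrt{D_m}\|t\|$ for all $m$ and all $t\in S_m$.
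\end{enumerate}
Let $\Phi_m(x,y)=\sum_\lambda\varphi_\lambda(x)\varphi_\lambda(y)$, for an orthonormal basis $(\varphi_\lambda)$ of $S_m$. Condition M2 says that $|\Phi_m|\le r_0^2D_m$. The next condition is needed only to identify the constant $\kappa$.
\begin{enumerate}
\item[M3.] As $m\to\infty$, $\Phi_m(x,y)/D_m\to0$ for $x\ne y$, and $D_m^{-1}\int\Phi_m(x,x)h(x)\,dx\to\int_I h$ for all $h\in L^1(I)$.
\end{enumerate}

\subsection{Examples of models}

The trigonometric basis is $\varphi_0=1$, $\varphi_{2k-1}=\sqrt2\sin(2\pi k\cdot)$, $\varphi_{2k}=\sqrt2\cos(2\pi k\cdot)$, and $S_m$ is spanned by $\varphi_0,\dots,\varphi_{m-1}$. Here $|\Phi_m|\le D_m+1$, $|\Phi_m(x,x)-D_m|\le1$, and $\Phi_m(x,y)$ is bounded in $m$ for $x\neq y$. So M1--M3 hold.

They also hold for dyadic histograms, dyadic piecewise polynomials of fixed degree, and periodized bounded wavelets with compact support. Indeed, for $x\ne y$ and large $m$ we then have $\Phi_m(x,y)=0$. Moreover $\Phi_m(x,x)/D_m=w(2^mx)$ for large $m$, where $w$ is bounded and $1$-periodic with mean one. Finally, M1--M3 pass to the tensor products $S_m\otimes S_m$, since sums of product functions are dense in $L^1$.

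\section{Estimation of the stationary density}

\subsection{The risk of the projection estimator}

Let $\gamma_n(t)=\|t\|^2-\frac2n\sum_{i=1}^nt(X_i)$. Its minimizer over $S_m$ is $\hat f_m=\frac1n\sum_i\Phi_m(X_i,\cdot)$, whose mean is the orthogonal projection $f_m$ of $f$. Thus
$$\E\|\hat f_m-f\|^2=d^2(f,S_m)+V_m/n,\qquad V_m=n\,\E\|\hat f_m-f_m\|^2 .$$

\begin{prop}\label{var}
Assume A1--A3 and M1--M3. For every $\eps>0$ there is a constant $C$ such that $|V_m-\kappa D_m|\le\eps D_m+C$ for all $m$ and $n$ with $D_m\le n$.
\end{prop}

\subsection{Adaptive estimation}

Fix $\gamma\in(0,1]$, let $\M_n=\{m:D_m\le n^\gamma\}$, and let $\bar m$ be its largest element. We always take $n$ large enough for $\M_n$ to be nonempty. As in \cite{L}, put
$$\tilde f=\hat f_{\hat m},\qquad \hat m\in\arg\min_{m\in\M_n}[\gamma_n(\hat f_m)+\pen(m)].$$
The empirical number of ties is
$$\hat\kappa=\frac1n\,\#\{(i,j)\in\{1,\dots,n\}^2:\ X_i=X_j\in I\}.$$

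\begin{thm}\label{th1}
Assume A1, A2, M1--M3 and $\beta_k=O(k^{-\theta})$ for some $\theta>1+2\gamma$. Let $\eps>0$. The constants $C$ below do not depend on $n$.
\begin{enumerate}
\item[(i)] If $\pen(m)=KD_m/n$ with $K>\kappa$, then
$$\E\|\tilde f-f\|^2\le(1+\eps)\max\Big(1,\frac{\kappa}{K-\kappa}\Big)\inf_{m\in\M_n}\Big\{d^2(f,S_m)+(K-\kappa)\frac{D_m}n\Big\}+\frac Cn .$$
\item[(ii)] If $\pen(m)=2\hat\kappa D_m/n$, then
$$\E\|\tilde f-f\|^2\le(1+\eps)\inf_{m\in\M_n}\Big\{d^2(f,S_m)+\kappa\frac{D_m}n\Big\}+\frac Cn .$$
\item[(iii)] If $\pen(m)=KD_m/n$ with $K<\kappa$, then $D_{\hat m}/D_{\bar m}\to1$ in probability, and
$$\E\|\tilde f-f\|^2\ge(\kappa-o(1))D_{\bar m}/n .$$
\end{enumerate}
\end{thm}

\begin{rem}
By (i), inequality \eqref{lac} holds for every $K>4\kappa/3$. By (iii), when $K<\kappa$ it holds with no leading constant at all, for instance if $f$ lies in one of the models. So the minimal penalty is $\kappa D_m/n$, and its double is optimal. This is the slope heuristic, with the dimension as the shape of the penalty. The estimator in (ii) has no constant to tune, and by Proposition \ref{var} its bound can be written $(1+\eps)\inf_m\E\|\hat f_m-f\|^2+C/n$. The collections of \cite{L} correspond to $\gamma=1/2$, for which $\theta>2$ is enough. We do not claim that the condition $\theta>1+2\gamma$ is necessary.
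\end{rem}

\subsection{Adaptive estimation under slow mixing}

A slowly mixing chain may stay for a long time in a small region, and the contrast takes this for a peak of $f$. We now build an estimator that resists such episodes.

Let $n\ge64$, $\M_n=\{m:D_m\le n\}$ and $\eps\in(0,1]$. For each integer $l\ge0$, keep the largest model of $\M_n$ whose dimension lies in $[(1+\eps)^l,(1+\eps)^{l+1})$, if there is one. This gives models $S_{m_1}\subset\dots\subset S_{m_J}$, of dimensions $d_1<\dots<d_J$. Let $H_j$ be the orthogonal complement of $S_{m_{j-1}}$ in $S_{m_j}$, with $H_1=S_{m_1}$. Let $Y_j$ be the projection estimator on $H_j$.

Let $G_j$ be the smallest power of two with $G_j\ge8+\ln d_j$, and let $\ell_j=\lfloor n/(4G_j)\rfloor$. For $1\le k\le2G_j$, let $Y_j^{(k)}$ be the projection estimator on $H_j$ computed from the $X_i$ with $(2k-2)\ell_j<i\le(2k-1)\ell_j$. Define
$$\hat s_j=\text{a median of }\big(\ip{Y_j^{(2k-1)}}{Y_j^{(2k)}}\big)_{1\le k\le G_j},\qquad
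\hat\lambda_j=\min\Big(1,\frac{\hat s_j}{\|Y_j\|^2}\Big)\1_{\{\hat s_j>\eps^2d_j/n\}} .$$
The estimator $\check f_\eps$ is the projection of $\sum_j\hat\lambda_jY_j$ on the ball $\{\|t\|\le(\ln n)^{1/4}\}$. It requires no knowledge of the chain.

\begin{thm}\label{th2}
Assume A1, A2, M1, M2 and $T\le\tau$, where $\tau$ is a finite nonincreasing function on $[0,\infty)$ with $\tau(x)\ln x\to0$. For all $i\le J$ and all $\lambda_1,\dots,\lambda_i\in[0,1]$,
$$\E\|\check f_\eps-f\|^2\le(1+\eps)\,\E\Big\|\sum_{j\le i}\lambda_jY_j-f\Big\|^2+12\eps\frac{d_i}n+\frac{C_\eps}n .$$
The constant $C_\eps$ depends only on $\eps$, $r_0$, $\tau$ and an upper bound for $\|f\|$. If $\tau(x)=O(1/x)$, then $C_\eps=O(\eps^{-16})$ as $\eps\to0$.
\end{thm}

\begin{cor}\label{cor1}
Under the assumptions of Theorem \ref{th2},
$$\E\|\check f_1-f\|^2\le\inf_{m\in\M_n}\Big\{2d^2(f,S_m)+(16r_0^2T(0)+24)\frac{D_m}n\Big\}+\frac{C_1}n .$$
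If M3 also holds, then for a constant $C$ not depending on $n$,
$$\E\|\check f_\eps-f\|^2\le\inf_{m\in\M_n}\Big\{(1+\eps)d^2(f,S_m)+\big((1+\eps)^3\kappa+24\eps\big)\frac{D_m}n\Big\}+\frac Cn .$$
\end{cor}

The mixing condition holds whenever $\sum\beta_k\ln(k+1)<\infty$, and so for every $\theta>1$. One might hope that A3 is enough. This is false for every estimator, if the constant is to be uniform as in Theorem \ref{th2}.

\begin{prop}\label{neg}
Take the histogram models on $[0,1)$, with $D_m=2^m$, $m\ge0$, and let $A\ge1$. Consider the stationary chains on $[0,1)$ which have a transition density and satisfy $f\le2$, $T(0)\le2$ and $T(k)\le340A/\ln(k+2)$ for all $k$. There is no estimator $f^*$ and no constant $C$ such that, for all these chains and all large $n$,
$$\E\|f^*-f\|^2\le A\inf_{m\in\M_n}\{d^2(f,S_m)+D_m/n\}+C/n .$$
\end{prop}

With $A=56$, this shows that the first bound of Corollary \ref{cor1} fails if one only assumes that $\tau(x)\ln x$ is bounded.

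\subsection{The exact minimax risk}

In this subsection the chains live on $[0,1)$ and the models are trigonometric. For $\alpha,Q>0$ put $|h|_\alpha^2=\sum_{k\ge1}k^{2\alpha}\ip h{\varphi_k}^2$ and
$$\Psi_n(\kappa)=\big(Q(2\alpha+1)\big)^{\frac1{2\alpha+1}}\Big(\frac{\alpha}{\alpha+1}\cdot\frac\kappa n\Big)^{\frac{2\alpha}{2\alpha+1}} .$$
Pinsker's risk for independent data is $\Psi_n(1)$. For a class $\mathcal C$ of stationary chains, let
$$\mathcal R_n(\mathcal C)=\inf_{f^*}\sup_{\mathcal C}\E\|f^*-f\|^2,\qquad \check{\mathcal R}_n(\mathcal C)=\sup_{\mathcal C}\E\|\check f_{1/\ln n}-f\|^2,$$
where the infimum is over all estimators.

We use a global class and a local one. For $\rho\in(0,1)$, $\mathcal G_\rho$ is the class of chains with $|f|^2_\alpha\le Q$ and $\sup_{x,A}|P^k(x,A)-\mu(A)|\le\rho^k$ for all $k\ge1$. Given a chain with kernel $P_0$ and stationary density $f_0$, and given $\zeta>0$, $\mathcal N_\zeta$ is the class of chains with
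$$e^{-\zeta}P_0\le P\le e^\zeta P_0,\qquad e^{-\zeta}f_0\le f\le e^\zeta f_0,\qquad|f-f_0|_\alpha^2\le Q .$$

\begin{thm}\label{th3}
Let $\alpha>0$ and $Q>0$.
\begin{enumerate}
\item[(i)] For every $\rho\in(0,1)$, $\ \mathcal R_n(\mathcal G_\rho)\sim\check{\mathcal R}_n(\mathcal G_\rho)\sim\Psi_n\big(\frac{1+\rho}{1-\rho}\big)$ as $n\to\infty$.
\item[(ii)] Let $P_0$ be of the form \eqref{mh} with $\inf\pi>0$. Assume that $f_0$ is bounded and $|f_0|_\alpha<\infty$, and let $\kappa_0=\int f_0(1+r)/(1-r)$. Then
$$\liminf_{n\to\infty}\frac{\mathcal R_n(\mathcal N_\zeta)}{\Psi_n(\kappa_0)}\ge1\quad\text{for all }\zeta>0,\qquad\lim_{\zeta\to0}\limsup_{n\to\infty}\frac{\check{\mathcal R}_n(\mathcal N_\zeta)}{\Psi_n(\kappa_0)}=1 .$$
\end{enumerate}
\end{thm}

Thus a single estimator attains the exact constant without knowing $\alpha$, $Q$ or the dependence. The lower bound in (ii) does not extend to all uniformly ergodic kernels: Section \ref{ce} gives a counterexample. We do not know the local constant for a general kernel.

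\section{Estimation of the joint density}

Suppose that a real chain has a transition density, and let $g$ be the density of $(X_i,X_{i+1})$ restricted to $[0,1)^2$. The pairs form a stationary Markov chain, observed $n-1$ times, whose $k$-th mixing coefficient is at most $\beta_{k-1}$. It has no ties, so its constant is $\int g\le1$. Theorem \ref{th1}, applied to this chain and to the models $S_m\otimes S_m$, removes the unknown constant from the corresponding result of \cite{L}.

\begin{cor}
Assume A1, M1--M3, $0<\|g\|<\infty$ and $\beta_k=O(k^{-\theta})$ with $\theta>1+2\gamma$. Select among the projection estimators $\hat g_m$ with $D_m^2\le(n-1)^\gamma$. Every penalty $KD_m^2/(n-1)$ with $K>1$ yields an oracle inequality. If $K$ is twice the proportion of observed pairs that fall in $[0,1)^2$, the selected estimator satisfies, for every $\eps>0$,
$$\E\|\tilde g-g\|^2\le(1+\eps)\inf_m\E\|\hat g_m-g\|^2+C/n .$$
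\end{cor}

\section{Proofs}

\subsection{Covariances and coupling}

Let $\nu_n(t)=\frac1n\sum_it(X_i)-\ip tf$, and let $\mu_k$ be the law of $(X_0,X_k)$. For a subspace $H$ of $S_m$ and a finite set $A\subset\mathbb Z$, let $\xi_H(A)$ be the projection estimator on $H$ computed from $(X_i)_{i\in A}$, minus its mean. We omit $A$ when $A=\{1,\dots,n\}$, and we write $\xi_m=\xi_{S_m}=\hat f_m-f_m$. By M2, $\|\xi_H(A)\|\le2r_0\sqrt{D_m}$. Put
$$\delta(D)=8r_0\|f\|D^{-1/4}+4r_0^2T(D^{1/4}).$$

\begin{lem}\label{cov}
Under A1--A3 and M2, the covariance operator $\Gamma$ of $\sqrt{|A|}\,\xi_H(A)$ satisfies
$$\tr\Gamma\le4r_0^2T(0)D_m,\qquad\|\Gamma\|_{\rm op}\le\|\Gamma\|_{\rm HS}\le\delta(D_m)D_m .$$
\end{lem}

\noindent\textbf{Proof.} We start as in \cite{V}. For $k\ge1$, the measure $|\mu_k-\mu\otimes\mu|$ has mass $2\beta_k$ and marginals at most $2\mu$. Write the average of its two marginals as $2b_k\mu$, so that $0\le b_k\le1$ and $\int b_k\,d\mu=\beta_k$. Let $b_0=1$. Since $|t(x)t(y)|\le(t(x)^2+t(y)^2)/2$, we get $|\mathrm{Cov}(t(X_0),t(X_k))|\le2\int t^2b_k\,d\mu$. Hence
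$$\ip{\Gamma t}t\le4\int t^2\sum_{k\ge0}b_k\,d\mu\qquad(t\in H).$$
Summing over an orthonormal basis $(\varphi_\lambda)$ of $H$ gives the bound on the trace.

Let $L=\lceil D_m^{1/4}\rceil$. Then $0\le\Gamma\le4L\Gamma_1+4\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are the operators on $H$ with quadratic forms $\int t^2f$ and $\int t^2\sum_{k\ge L}b_k\,d\mu$. We have
$$\|\Gamma_1\|_{\rm HS}^2\le\sum_\lambda\|f\varphi_\lambda\|^2\le r_0^2D_m\|f\|^2,\qquad\|\Gamma_2\|_{\rm HS}\le\tr\Gamma_2\le r_0^2D_mT(L).$$
The Hilbert--Schmidt norm is monotone on nonnegative operators, and the lemma follows.\findemo

\begin{lem}\label{coup}
Let $A_1,\dots,A_N$ be intervals of integers with $\min A_{k+1}-\max A_k\ge q\ge1$, and let $Z_k=(X_i)_{i\in A_k}$. On an enlarged space there are independent variables $Z_k^*$, each distributed as $Z_k$, such that $F=\#\{k:Z_k^*\ne Z_k\}$ satisfies
$$\E F^2\le10a+4a^2,\qquad a=NT(q/2)/q .$$
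\end{lem}

\noindent\textbf{Proof.} We use Berbee's construction \cite{B}. Let $e_k=\max A_k$ and $Z_1^*=Z_1$. For $k\ge2$, take a maximal coupling of the law of $Z_k$ given $X_{e_{k-1}}$ with the law of $Z_k$. Realize it by making $Z_k^*$ a function of $X_{e_{k-1}}$, $Z_k$ and a new independent uniform variable. By the Markov property, $Z_k^*$ is independent of $(X_i)_{i\le e_{k-1}}$ and of the earlier uniform variables. So the $Z_k^*$ are independent.

The indicator $J_k$ of $\{Z_k^*\ne Z_k\}$ has mean at most $\beta_q$. Apart from its own uniform variable, it depends only on the $X_i$ with $e_{k-1}\le i\le e_k$. Thus $\E J_kJ_l\le\beta_q^2+\beta_{(l-k-1)q}$ for $l\ge k+2$, and
$$\E F^2\le N^2\beta_q^2+5N\sum_{j\ge1}\beta_{jq}.$$
By monotonicity, $\sum_{j\ge1}\beta_{jq}\le2T(q/2)/q$.\findemo

\subsection{Proof of Proposition \ref{var}}

By stationarity,
\begin{equation}\label{Vm}
V_m=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)c_{m,|k|},\qquad c_{m,k}=\int\Phi_m\,d\mu_k-\|f_m\|^2=\int\Phi_m\,d(\mu_k-\mu\otimes\mu).
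\end{equation}
In particular $|c_{m,k}|\le2r_0^2D_m\beta_k$.

Fix $k$. Off the diagonal, the integral of $\Phi_m/D_m$ with respect to $\mu_k$ tends to $0$ by M3 and dominated convergence. The measure $A\mapsto\P(X_0=X_k\in A)$ on $I$ is dominated by $\mu$, so it has an integrable density. By M3, the integral on the diagonal tends to its mass $p_k$. Since $\|f_m\|\le\|f\|$, we get $c_{m,k}/D_m\to p_k$.

Dominated convergence in \eqref{Vm} now gives $V_m/D_m\to\kappa$ as $m\to\infty$, uniformly in $n\ge D_m$. The finitely many remaining values of $m$ are absorbed in $C$.\findemo

\subsection{Proof of Theorem \ref{th1}}

Write $x_m=D_m/n$ and $B_m=d^2(f,S_m)$. Constants may depend on the chain, on the sequence of models, on $K$ and on the small parameter $\eta>0$, but not on $n$ or $m$. The following lemma is proved after the theorem.

\begin{lem}\label{dev}
For $m\in\M_n$, let $\mathcal H_m$ be a deterministic family of at most $D_m+1$ subspaces of $S_m$. For every $\eta>0$ there is a constant $C$, not depending on these families, such that
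$$\E\max_{m\in\M_n}\max_{H\in\mathcal H_m}\big(\|\xi_H\|-\E\|\xi_H\|-\eta\sqrt{x_m}\big)_+^2\le C/n .$$
\end{lem}

Fix $m\in\M_n$. For each $m'\in\M_n$, put $S_{m'}$ in $\mathcal H_{m'}$, and put the line spanned by $f_{m'}-f_m$ in $\mathcal H_{\max(m,m')}$. We bound $\E\|\xi_H\|$ by Proposition \ref{var} for the spaces $S_{m'}$. For the lines we use the operator norm in Lemma \ref{cov} and the fact that $\delta(D)\to0$. Note also that $\|f_{m'}-f_m\|^2=|B_{m'}-B_m|$, and that $2ab\le\eta a^2+b^2/\eta$. Lemma \ref{dev}, applied with a smaller parameter, then gives a variable $R\ge0$ with $\E R\le C/n$ such that, for all $m'\in\M_n$,
\begin{equation}\label{two}
\|\xi_{m'}\|^2\le(\kappa+\eta)x_{m'}+R,\qquad2|\nu_n(f_{m'}-f_m)|\le\eta|B_{m'}-B_m|+\eta(x_m+x_{m'})+R .
\end{equation}
We have
$$\gamma_n(\hat f_{m'})=-\|\hat f_{m'}\|^2=B_{m'}-\|f\|^2-2\nu_n(f_{m'})-\|\xi_{m'}\|^2 .$$
So for a penalty $Kx_m$, with $K$ random or not, the definition of $\hat m$ yields
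\begin{equation}\label{base}
B_{\hat m}-B_m-\eta|B_{\hat m}-B_m|+(K-\eta)x_{\hat m}-\|\xi_{\hat m}\|^2\le(K+\eta)x_m-\|\xi_m\|^2+R .
\end{equation}
Together with \eqref{two}, this gives
\begin{equation}\label{base2}
(1-\eta)B_{\hat m}+(K-\kappa-2\eta)x_{\hat m}\le(1+\eta)B_m+(K+\eta)x_m-\|\xi_m\|^2+2R .
\end{equation}
We shall also use
\begin{equation}\label{loss}
\E\|\xi_m\|^2\ge(\kappa-\eta)x_m-C/n,\qquad\|\tilde f-f\|^2\le B_{\hat m}+(\kappa+\eta)x_{\hat m}+R .
\end{equation}

\emph{Proof of (i).} The right side of \eqref{base2} has mean at most $(1+\eta)B_m+(K-\kappa+2\eta)x_m+C/n$. For small $\eta$, \eqref{loss} shows that $\|\tilde f-f\|^2-R$ is at most the left side of \eqref{base2} multiplied by
$$\max\Big(\frac1{1-\eta},\frac{\kappa+\eta}{K-\kappa-2\eta}\Big).$$
It remains to choose $\eta$ small enough.

\emph{Proof of (ii).} First, $\E\hat\kappa=\sum_{|k|<n}(1-|k|/n)p_{|k|}\le\kappa$. Next, choose $L$ with $\sum_{|k|\le L}p_{|k|}>\kappa-\eta/2$. Then
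$$\hat\kappa\ge\frac1n\sum_{i=L+1}^{n-L}\ \sum_{|k|\le L}\1_{\{X_{i+k}=X_i\in I\}} .$$
The inner sums form a bounded stationary sequence, whose covariance at lag $l\ge2L$ is at most $(2L+1)^2\beta_{l-2L}$ in absolute value. Chebyshev's inequality gives $\P(\hat\kappa<\kappa-\eta)\le C/n$. With $K=2\hat\kappa$, and since $x_{\hat m}\le1$,
$$(K-\kappa-2\eta)x_{\hat m}\ge(\kappa-4\eta)x_{\hat m}-2\kappa\1_{\{\hat\kappa<\kappa-\eta\}} .$$
Taking expectations in \eqref{base2}, we get
$$\E[(1-\eta)B_{\hat m}+(\kappa-4\eta)x_{\hat m}]\le(1+\eta)B_m+(\kappa+2\eta)x_m+C/n .$$
We conclude by \eqref{loss}.

\emph{Proof of (iii).} Take $m=\bar m$ in \eqref{base}. As $B_{\hat m}\ge B_{\bar m}$, the bias terms can be dropped, and
\begin{equation}\label{over}
\E\|\xi_{\hat m}\|^2\ge(K-\eta)\E x_{\hat m}+(\kappa-K-2\eta)x_{\bar m}-C/n .
\end{equation}
By \eqref{two}, it follows that $(\kappa-K+2\eta)\E D_{\hat m}\ge(\kappa-K-2\eta)D_{\bar m}-C$. Now $D_{\hat m}\le D_{\bar m}$, $D_{\bar m}\to\infty$, and $\eta$ is arbitrary. Hence $\E D_{\hat m}/D_{\bar m}\to1$, which gives the convergence in probability. Inserting this in \eqref{over} gives the lower bound on the risk.\findemo

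\medskip\noindent\textbf{Proof of Lemma \ref{dev}.}
Since $\theta>1+2\gamma$, there is $s\in(0,1/4)$ with $\frac12+s-\theta(\frac12-2s)\le-\gamma$. Let $p=\lceil n^{1/2-s}\rceil$ and $q=\lceil n^{1/2-2s}\rceil$. Cut $\{1,\dots,n\}$ into consecutive intervals, alternately long (of length $p$) and short (of length $q$). The last one may be incomplete. Apply Lemma \ref{coup} to the long intervals, and separately to the short ones. In both cases $N\le2n/p$ and $a\le Cn^{1/2+s}q^{-\theta}\le Cn^{-\gamma}$. So the total number $F$ of modified intervals satisfies $\E F^2\le Cn^{-\gamma}$.

Fix $H\in\mathcal H_m$, and write $D=D_m$, $x=x_m$. Let $Z$ and $Z'$ be the norms of the contributions to $\xi_H$ of the long and of the short intervals, computed from the coupled variables. Then
$$\big|\|\xi_H\|-Z\big|\le Z'+\Delta,\qquad\text{where }\Delta=2r_0n^{\gamma/2}pF/n .$$
The variable $\Delta$ does not depend on $m$ or $H$, and $\E\Delta^2\le C/n$. We deduce
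$$\|\xi_H\|-\E\|\xi_H\|\le(Z-\E Z)+(Z'-\E Z')+2\E Z'+\Delta+\E\Delta .$$
By Lemma \ref{cov}, $\E Z'^2\le CDNq/n^2\le CD^{-s}x$. Therefore $2\E Z'\le\frac\eta3\sqrt x+C/\sqrt n$.

We now use the inequality of Klein and Rio \cite[Theorem 1.1]{KR}. Let $Z$ be the norm of a sum of independent centered vectors $W_k$ of a Euclidean space, with $\|W_k\|\le M$. Let $\sigma^2=\sup_{\|t\|=1}\sum_k\E\ip t{W_k}^2$. Then for $y>0$,
$$\P(Z\ge\E Z+y)\le\exp\Big(-\frac{y^2}{2\sigma^2+4M\E Z+3My}\Big).$$
For our $Z$ we can take $M=2r_0\sqrt Dp/n\le CD^{-s}\sqrt x$. Lemma \ref{cov} gives $\sigma^2\le\delta(D)x$ and $\E Z\le C\sqrt x$. Since $\delta(D)$ decreases polynomially, there are $c,s'>0$ such that
$$\P(Z\ge\E Z+u\sqrt x)\le\exp(-cuD^{s'})\qquad\text{for }u\ge\eta/3 .$$
Integration gives $\E(Z-\E Z-\frac\eta3\sqrt x)_+^2\le C/(nD^3)$, and the same argument applies to $Z'$. We sum over $H$ and $m$, using $\sum_m(D_m+1)D_m^{-3}<\infty$.\findemo

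\subsection{Proof of Theorem \ref{th2}}

Here $C$ depends only on $r_0$, $\tau$ and the bound for $\|f\|$. If $\|f\|>(\ln n)^{1/4}$, then $n\le\exp(\|f\|^4)$ and the loss is at most $4\|f\|^2\le C/n$. So we assume $\|f\|\le(\ln n)^{1/4}$. Let $y_j=\E Y_j$ and $L_j=\|\hat\lambda_jY_j-y_j\|^2$. Then
\begin{equation}\label{clip}
\|\check f_\eps-f\|^2\le\min\Big\{4\sqrt{\ln n},\ \sum_jL_j+d^2(f,S_{m_J})\Big\}.
\end{equation}
The choice of the $d_j$ gives
\begin{equation}\label{geo}
\sum_{j:\,d_j\le D}d_j\le4D/\eps,\qquad\sum_j1/d_j\le2/\eps .
\end{equation}

\emph{First step: deterministic bounds for one block.} We drop the index $j$. Let $t=\eps^2d/n$, $\sigma=\|y\|$, and $e=y/\sigma$ (with $e=0$ if $\sigma=0$). Let $z=|\ip e{Y-y}|$, $\xi^{(k)}=Y^{(k)}-y$ and
$$U_k=|\ip e{\xi^{(2k-1)}}|+|\ip e{\xi^{(2k)}}|+|\ip{\xi^{(2k-1)}}{\xi^{(2k)}}|^{1/2}.$$
Let $U$ be the $(G/2)$-th largest of $U_1,\dots,U_G$, and let $W=U+z$.

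The $k$-th scalar product in the definition of $\hat s$ is within $\sigma U_k+U_k^2$ of $\sigma^2$. At least $G/2$ of these products are as far from $\sigma^2$ as the median is, and one of them has $U_k\le U$. Hence
\begin{equation}\label{med}
|\hat s-\sigma^2|\le\sigma U+U^2 .
\end{equation}

Suppose $\hat s>t$. Then $\hat\lambda$ minimizes $\lambda^2\|Y\|^2-2\lambda\hat s$ over $[0,1]$. Put $\Delta=|\hat s-\ip Yy|$, which is at most $W(\sigma+W)$ by \eqref{med}. For every $\lambda\in[0,1]$,
$$L-\|\lambda Y-y\|^2\le2|\hat\lambda-\lambda|\Delta-(\hat\lambda-\lambda)^2\|Y\|^2\le\min(2\Delta,\Delta^2/\|Y\|^2).$$
If $\sigma\le2W$, then $2\Delta\le6W^2$. Otherwise $\|Y\|\ge\sigma-z\ge\sigma/2$ and $\Delta\le3W\sigma/2$, so that $\Delta^2/\|Y\|^2\le9W^2$.

Suppose $\hat s\le t$. Then $L=\sigma^2$, and \eqref{med} gives $\sigma^2\le2t+3U^2$. In both cases, therefore,
\begin{equation}\label{L1}
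L\le\|\lambda Y-y\|^2+2t+9W^2\quad\text{for all }\lambda\in[0,1],\qquad L\le\sigma^2+9W^2 .
\end{equation}

Finally, suppose $\sigma^2\le t/4$ and $\hat s>t$. Since $\hat s\le(\sigma+U)^2$, we have $U>\sqrt t/2\ge\sigma$. Since $\|\hat\lambda Y\|^2\le\hat s$, we have $L\le(2\sigma+U)^2\le9U^2$. Thus
\begin{equation}\label{L2}
L\le\sigma^2+9U^2\1_{\{U^2>t/4\}}\qquad\text{when }\sigma^2\le t/4 .
\end{equation}

\emph{Second step: moments.} For each value of $G$ in use, apply Lemma \ref{coup} to the $2G$ subsamples, with $q=\ell$. Let $U_k^*$ be computed like $U_k$ from the coupled subsamples. These variables are independent.

For independent copies $\xi,\xi'$ of $\xi^{(1)}$ we have $\E\ip\xi{\xi'}^2=\|\Gamma\|^2_{\rm HS}/\ell^2$. For two consecutive true subsamples, $\E|\ip{\xi^{(2k-1)}}{\xi^{(2k)}}|$ exceeds $\E|\ip\xi{\xi'}|$ by at most $4r_0^2d\beta_\ell$. We also have $\ell\beta_\ell\le2T(\ell/2)$. By Lemma \ref{cov}, $\E U_k^2$, $\E U_k^{*2}$ and $\E z^2$ are thus all at most
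$$\frac d\ell\big(9\delta(d)+24r_0^2T(\ell/2)\big).$$
Now $\ell\ge n/(8G)\ge n/(16(8+\ln d))$ and $n\ge d$. So this bound is at most $\omega(d)d/n$, where
$$\omega(d)=C(8+\ln d)\Big[d^{-1/4}+\tau(d^{1/4})+\tau\Big(\frac d{32(8+\ln d)}\Big)\Big].$$
By the assumption on $\tau$, $\omega$ is bounded and tends to $0$. Since $U^2\le\frac2G\sum_kU_k^2$, we obtain
\begin{equation}\label{W}
\E W^2\le6\,\omega(d)d/n .
\end{equation}
Let $c_0=e^{-8}/64$, and choose $d_*\ge1$ such that $\omega(d)\le c_0\eps^3$ for $d>d_*$. If $\tau(x)=O(1/x)$, then $\omega(d)=O(d^{-1/5})$ and we can take $d_*=O(\eps^{-15})$.

\emph{Third step: blocks without signal.} Let $\Omega$ be the event that, for each value of $G$ in use, the coupling modifies at most $G/4$ subsamples. In Lemma \ref{coup} we have $a\le16G^2\tau(\ell/2)/n$, which is bounded. So a given value of $G$ fails with probability at most
$$16\,\E F^2/G^2\le C\tau(\ell/2)/n\le C/(n\ln n).$$
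There are $O(\ln\ln n)$ values of $G$. Therefore
\begin{equation}\label{Om}
4\sqrt{\ln n}\;\P(\Omega^c)\le C/n .
\end{equation}
On $\Omega$ we have $U\le U^*$, where $U^*$ is the $(G/4)$-th largest of the $U_k^*$. By independence and Markov's inequality,
$$\P(U^{*2}>u)\le2^G\Big(\frac{\omega(d)d}{nu}\Big)^{G/4}=\Big(\frac{16\,\omega(d)d}{nu}\Big)^{G/4}.$$
If $d>d_*$, the right side is at most $e^{-2G}\le d^{-2}$ at $u=t/4$. Since $G/4\ge2$, integration gives
\begin{equation}\label{tail}
\E\,U^2\1_{\{U^2>t/4\}}\1_\Omega\le2\,(t/4)\,d^{-2}\le1/(nd)\qquad(d>d_*).
\end{equation}

\emph{Fourth step: summation.} Put $\lambda_j=0$ for $j>i$, and let $e_j=\E L_j\1_\Omega-\E\|\lambda_jY_j-y_j\|^2$. There are four kinds of blocks.
\begin{itemize}
\item If $d_j\le d_*$, then $e_j\le Cd_j/n$ by \eqref{L1} and \eqref{W}. By \eqref{geo}, these terms add up to at most $Cd_*/(\eps n)$.
\item If $d_j>d_*$ and $j\le i$, then $e_j\le(2+54c_0)t_j\le3t_j$. These terms add up to at most $12\eps d_i/n$.
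\item If $d_j>d_*$, $j>i$ and $\sigma_j^2>t_j/4$, the second bound in \eqref{L1} gives $e_j\le54c_0\eps t_j\le\eps\sigma_j^2$. These terms add up to at most $\eps\,\E\|\sum_j\lambda_jY_j-f\|^2$.
\item If $d_j>d_*$, $j>i$ and $\sigma_j^2\le t_j/4$, then $e_j\le9/(nd_j)$ by \eqref{L2} and \eqref{tail}. These terms add up to at most $18/(\eps n)$.
\end{itemize}
With \eqref{clip} and \eqref{Om}, this proves the theorem, with $C_\eps=Cd_*/\eps$.\findemo

\subsection{Proof of Corollary \ref{cor1}}

Given $m\in\M_n$, there is $i$ with $S_m\subset S_{m_i}$ and $d_i\le(1+\eps)D_m$. Take $\lambda_1=\dots=\lambda_i=1$. The corresponding risk is at most $d^2(f,S_m)+V_{m_i}/n$. For the first bound, use $V_{m_i}\le4r_0^2T(0)d_i$ from Lemma \ref{cov}. For the second, use $V_{m_i}\le(1+\eps)\kappa d_i+C$ from Proposition \ref{var}.\findemo

\subsection{Proof of Proposition \ref{neg}}

We use a two-point argument, in the manner of Lepski \cite{Lep}. Let $D$ be a large power of two, $n=\lceil16AD^2\rceil$ and $\ell=\lceil68AD/\ln D\rceil$. Split $[0,1)$ into the two parts $[0,1/D)$ and $[1/D,1)$. For $j=1,2$, let $\mu^{(j)}$ be uniform on each part and give mass $j/D$ to the first. Its density $f^{(j)}$ is at most $2$. We have $f^{(1)}=1$ and $\|f^{(2)}-1\|^2\ge1/D$.

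Chain $j$ moves as follows. With probability $1/\ell$ it draws from $\mu^{(j)}$, and otherwise it draws uniformly from its current part. Its stationary law is $\mu^{(j)}$, and $\beta_k\le(4/D)(1-1/\ell)^k$ for $k\ge1$. For large $D$ we thus have $T(0)\le2$ and, for $k\ge1$,
$$T(k)\le\frac{340A}{\ln D}\,e^{-k/D}\le\frac{340A}{\ln(k+2)} .$$
So both chains belong to the class. Let $\P_1,\P_2$ be the laws of the sample. By convexity of the Kullback divergence, for large $D$,
$$\mathrm{KL}(\P_2,\P_1)\le\Big(1+\frac n\ell\Big)\mathrm{KL}(\mu^{(2)},\mu^{(1)})\le\frac{1+n/\ell}{D-1}\le\frac{\ln D}4 .$$

Suppose that $f^*$ and $C$ exist. Under chain $2$ the risk is at most $(AD+C)/n\le1/(8D)$. Hence the event $E=\{\|f^*-1\|^2\ge1/(4D)\}$ satisfies $\P_2(E)\ge1/2$. The inequality $\mathrm{KL}(\P_2,\P_1)\ge\P_2(E)\ln(1/\P_1(E))-\ln2$ then gives $\P_1(E)\ge1/(4\sqrt D)$. So the risk under chain $1$ is at least $D^{-3/2}/16$. But it is at most $(A+C)/n=O(D^{-2})$, a contradiction.\findemo

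\subsection{Proof of Theorem \ref{th3}}

Define $N(\kappa,Q)$ by $N^{2\alpha+1}=nQ(\alpha+1)(2\alpha+1)/(\alpha\kappa)$. For this value of $N$,
\begin{equation}\label{pin}
QN^{-2\alpha}+\frac{\kappa N}n\int_0^1(1-u^\alpha)^2du=\frac{\kappa N}n\int_0^1(1-u^\alpha)\,du=\Psi_n(\kappa).
\end{equation}

\emph{First step: upper bounds.} In case (i), put $f_0=1$ and $\kappa_0=(1+\rho)/(1-\rho)$. In case (ii), take $\zeta\le1$, so that all the kernels dominate a fixed multiple of the Lebesgue measure. In both cases $\|f\|$ is bounded and $\beta_k$ decreases geometrically, uniformly over the class.

Let $\kappa'>\kappa_0$. We claim that
\begin{equation}\label{unif}
V_m\le\kappa'D_m+C
\end{equation}
uniformly over the class, provided in case (ii) that $\zeta$ is small. By \eqref{Vm}, for every $L$,
$$V_m\le\sum_{|k|<L}\int|\Phi_m|\,d\mu_{|k|}+4r_0^2D_mT(L).$$
In case (i), $\int|\Phi_m|\,d\mu_k\le(D_m+1)\rho^k+\sqrt{D_m}\|f\|^2$. In case (ii), $\mu_k$ is at most $e^{(k+1)\zeta}$ times its value for $P_0$. For $P_0$ itself, $D_m^{-1}\int|\Phi_m|\,d\mu_k\to p_k$, as in the proof of Proposition \ref{var}. Choosing first $L$ and then $\zeta$ proves \eqref{unif}.

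Let $N=N(\kappa',Q)$ and $\eps=1/\ln n$. Put $\lambda(u)=1$ for $u\le\sqrt N$, and $\lambda(u)=(1-(u/N)^\alpha)_+$ otherwise. We apply Theorem \ref{th2} with $\lambda_j=\lambda(d_{j-1})$, where $d_0=0$, and with $i$ the last index such that $\lambda_i>0$. Every positive integer is a dimension, so $d_j\le(1+\eps)(d_{j-1}+1)$. Hence $d_i=O(N)$, and the weight given to $\varphi_k$ lies between $\lambda(k)$ and $\lambda(k/(1+\eps)-1)$.

As $|f_0|_\alpha<\infty$, the squared bias of $\sum\lambda_jY_j$ is at most
$$N^{-2\alpha}\sum_{k>\sqrt N}k^{2\alpha}\ip f{\varphi_k}^2\le(Q+o(1))N^{-2\alpha}.$$
The weights are nonincreasing. By Abel summation and \eqref{unif}, the variance is
$$\frac1n\sum_{j\le i}(\lambda_j^2-\lambda_{j+1}^2)V_{m_j}\le\frac{\kappa'}n\sum_{j\le i}\lambda_j^2(d_j-d_{j-1})+\frac Cn=(1+o(1))\frac{\kappa'N}n\int_0^1(1-u^\alpha)^2du .$$
The remainders in Theorem \ref{th2} are $O((\eps N+\ln^{16}n)/n)=o(N/n)$. By \eqref{pin}, $\check{\mathcal R}_n\le(1+o(1))\Psi_n(\kappa')$. This gives both upper bounds.

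\emph{Second step: chains with a prescribed stationary density.} We turn to the lower bound in (ii). Let $c=\inf\pi$ and $g(x,y)=f_0(x)\pi(x,y)$. From now on $\mu_1$ is the law of $(X_0,X_1)$ under $P_0$. Both marginals of $g$ equal $f_0(1-r)$. Hence $1-r\ge c$, and we may assume that $f_0\ge c$ everywhere. The function
$$v=f_0(1+r)/(1-r)$$
is bounded above and away from zero, and $\int v=\kappa_0$.

For a bounded function $h$, define $u_h=h/f_0$, $a_h=u_h/(1+r)$ and
$$A_h(x)=\int g(x,y)a_h(y)\,dy,\qquad A'_h(y)=\int g(x,y)a_h(x)\,dx,\qquad c_h=\int A_h=\int A'_h .$$
We set $A_h'=0$ on the null set where the second marginal of $g$ differs from $f_0(1-r)$. Let
$$w_h(x,y)=a_h(x)+a_h(y)-\1_{\{x\ne y\}}\frac{A_h(x)+A'_h(y)-c_h}{g(x,y)} .$$
This is linear in $h$. Since $g\ge c^2$ and its marginals are bounded, we have $\|w_h\|_\infty\le C\|h\|_\infty$ and $\|w_h\|_{L^2(\mu_1)}\le C\|h\|$.

The first marginal of $w_h\mu_1$ has density
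$$2a_hf_0r+a_hf_0(1-r)+A_h-(A_h+c_h-c_h)=h .$$
The same computation applies to the second marginal. So if $\int h=0$ and $\|h\|_\infty$ is small,
$$P_h(x,dy)=\frac{1+w_h(x,y)}{1+u_h(x)}\,P_0(x,dy)$$
is a Markov kernel with stationary density exactly $f_0+h$. It belongs to $\mathcal N_\zeta$ if $|h|_\alpha^2\le Q$ and $\|h\|_\infty$ is small enough.

Let $\mathcal L_h$ be the likelihood of the sample with respect to the chain $P_0$. For a direction $t$ with $\int t=0$, the score $\partial_t\ln\mathcal L_h$ is the sum of $u_t(X_1)/(1+u_h(X_1))$ and of the martingale differences
$$\frac{w_t(X_i,X_{i+1})}{1+w_h(X_i,X_{i+1})}-\frac{u_t(X_i)}{1+u_h(X_i)} .$$
It is centered, and
\begin{equation}\label{fish}
\E_h(\partial_t\ln\mathcal L_h)^2\le n\mathcal J(t)+C(1+n\|h\|_\infty)\|t\|^2,\qquad\mathcal J(t)=\int\big(w_t(x,y)-u_t(x)\big)^2d\mu_1 .
\end{equation}
The function $\mathcal J^{1/2}$ is a seminorm on bounded functions, and $\mathcal J^{1/2}(t)\le C\|t\|$.

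Take $t=v\varphi_k$, so that $a_t=\varphi_k/(1-r)$, and let $k\to\infty$. By the Riemann--Lebesgue lemma and dominated convergence, $A_t$, $A'_t$ and $c_t$ tend to $0$ in $L^2$. Hence
$$\mathcal J(t)=\int\big(a_t(y)-r(x)a_t(x)\big)^2d\mu_1+o(1)=\int f_0(1-r^2)a_t^2-2\int ra_tA_t+o(1)=\int v\varphi_k^2+o(1).$$
A further use of the Riemann--Lebesgue lemma gives
\begin{equation}\label{info}
\mathcal J(v\varphi_k)\to\kappa_0,\qquad\ip{v\varphi_k}{\varphi_k}\to\kappa_0 .
\end{equation}

\emph{Third step: the prior.} Fix $Q'<Q$ and an integer $B\ge2$, and let $N=N(\kappa_0,Q')$. For $1\le b<B$, let
$$\Lambda_b=\{k:(b-1)N/B<k\le bN/B\},\qquad s_b=(B/b)^\alpha-1 .$$
Let $E_b$ be spanned by the $\varphi_k$, $k\in\Lambda_b$. Let $\Gamma_b$ be the operator on $E_b$ which multiplies by $v$ and then projects on $E_b$. Its eigenvalues lie between $\inf v$ and $\sup v$. Let $p$ be the density on $\bigoplus_bE_b$ of the centered Gaussian law whose components are independent with covariances $s_b\Gamma_b/n$.

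Under $p$, by \eqref{info}, the mean of $|h|_\alpha^2$ is at most
$$\frac1n\sum_{1\le k\le N}k^{2\alpha}\big((N/k)^\alpha-1\big)\ip{v\varphi_k}{\varphi_k}=Q'+o(1).$$
Its variance is $O(N(N^{2\alpha}/n)^2)=O(1/N)$. Each $h(x)$ is Gaussian with variance $O(N/n)$. By Bernstein's inequality for trigonometric polynomials, $\|h\|_\infty$ is at most twice the maximum of $|h|$ on a grid of $O(N)$ points. Hence $\|h\|_\infty\ln n\to0$ in probability.

Put $\chi(h)=\psi_1(|h|_\alpha^2)\,\psi_2(\|h\|_\infty\ln n)$, where $\psi_1,\psi_2$ are fixed Lipschitz functions with values in $[0,1]$. We take $\psi_1$ equal to $1$ on $[0,(Q+Q')/2]$ and to $0$ beyond $Q$, and $\psi_2$ equal to $1$ on $[0,1/2]$ and to $0$ beyond $1$. Then $\int\chi^2p\to1$. The Lipschitz constant of $\chi$ for the norm $\|\cdot\|$ is $O(N^\alpha+\sqrt N\ln n)=o(\sqrt n)$.

Our prior is $\varpi=\chi^2p/\int\chi^2p$. For large $n$, all the chains $P_h$ with $h$ in its support belong to $\mathcal N_\zeta$. For $t\in E_b$ with $\|t\|\le\sup v$, the triangle inequality gives
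\begin{equation}\label{prior}
\Big(\int\frac{(\partial_t\varpi)^2}\varpi\Big)^{1/2}\le(1+o(1))\Big(\frac n{s_b}\ip{\Gamma_b^{-1}t}t\Big)^{1/2}+o(\sqrt n).
\end{equation}

\emph{Fourth step: the van Trees inequality.} Let $f^*$ be an estimator, and let $\Delta_k=\ip{f^*-f_0-h}{\varphi_k}$. The function $h\mapsto\varpi(h)\mathcal L_h$ is Lipschitz with compact support. Integration by parts gives $\E_0\int\Delta_k\,\partial_t(\varpi\mathcal L_h)\,dh=\ip t{\varphi_k}$. By the Cauchy--Schwarz inequality, and since the score is centered,
\begin{equation}\label{vt}
\int\E_h\Delta_k^2\;\varpi(h)\,dh\ge\frac{\ip t{\varphi_k}^2}{\int\E_h(\partial_t\ln\mathcal L_h)^2\,\varpi(h)\,dh+\int(\partial_t\varpi)^2/\varpi} .
\end{equation}
We use this with $t=\Gamma_b\varphi_k$, for those $k\in\Lambda_b$ which are at distance at least $\sqrt N$ from both ends of $\Lambda_b$.

If $v'$ is a fixed trigonometric polynomial, then $v'\varphi_k\in E_b$ for large $n$, and so $\|t-v\varphi_k\|\le\sqrt2\|v-v'\|$. It follows that $\|t-v\varphi_k\|\to0$, uniformly over these $k$. By \eqref{info}, $\mathcal J(t)\to\kappa_0$ and $\ip t{\varphi_k}=\ip{\Gamma_b^{-1}t}t\to\kappa_0$, again uniformly. By \eqref{fish} and \eqref{prior}, the right side of \eqref{vt} is therefore at least
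$$(1-o(1))\frac{\kappa_0^2}{n\kappa_0(1+1/s_b)}=(1-o(1))\frac{\kappa_0}n\big(1-(b/B)^\alpha\big).$$
Summing over $k$ and $b$, we obtain
$$\mathcal R_n(\mathcal N_\zeta)\ge(1-o(1))\frac{\kappa_0N}n\cdot\frac1B\sum_{b=1}^{B-1}\big(1-(b/B)^\alpha\big).$$
Let $B\to\infty$ and $Q'\to Q$. By \eqref{pin}, this proves the lower bound in (ii).

For (i), take $P_0(x,dy)=r\delta_x(dy)+(1-r)\,dy$ with a constant $r<\rho$. Then $f_0=1$ and $\kappa_0=(1+r)/(1-r)$. If $e^{-\zeta}(1-r)\ge1-\rho$, every kernel in $\mathcal N_\zeta$ dominates $(1-\rho)\,dy$. By Doeblin's theorem, $\mathcal N_\zeta\subset\mathcal G_\rho$. We apply (ii) and let $r\to\rho$.\findemo

\subsection{A kernel at which the local lower bound fails}\label{ce}

Fix $p\in(0,1)$ and an integer $M\ge2$. Let $P_0$ send $x$ to $Mx\bmod1$ with probability $p$, and draw a uniform point otherwise. Then $f_0=1$ and $\kappa=1$. We show that, for large $M$ and small $\zeta$, $\limsup_n\mathcal R_n(\mathcal N_\zeta)/\Psi_n(1)<1$.

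For $k\ge1$ we have $\varphi_k(Mx\bmod1)=\varphi_{k'}(x)$, where $k'\ge Mk$ and $k\mapsto k'$ is injective. Let $\psi_k=\varphi_k-p\varphi_{k'}$. Under $P_0$, the sequence $\psi_k(X_i)$ has variance $1+p^2$, covariance $-p^2$ at lag one, and covariance zero at larger lags. The $\psi_k$ are uniformly bounded, and mixing is uniformly geometric over $\mathcal N_\zeta$. So, as for \eqref{unif}, the empirical mean of $\psi_k$ has variance at most $(1-p^2+\eta)/n$ for large $n$, uniformly in $k$ and over $\mathcal N_\zeta$. Here $\eta\to0$ as $\zeta\to0$.

Let $N=N(1-p^2,Q)$. Estimate the $k$-th coefficient, $k\ge1$, by $(1-(k/N)^\alpha)_+$ times an empirical mean: that of $\varphi_k$ if $k\le N/\sqrt M$, and that of $\psi_k$ otherwise. The bias has norm at most $\sqrt QN^{-\alpha}(1+M^{-\alpha/2})$. The indices $k\le N/\sqrt M$ contribute at most $CN/(n\sqrt M)$ to the variance, where $C$ depends only on $p$. By \eqref{pin}, for large $M$ and small $\zeta$ the maximal risk is asymptotically at most a constant arbitrarily close to $1$ times $\Psi_n(1-p^2)$. The claim follows.\findemo

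\end{document}
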